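\documentclass[11pt,fleqn]{article}

\title{Fault-tolerant median problems with non-uniform requirements\\via layered iterative rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ball}{\mathrm{Ball}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\lp}{\mathsf{LP}}
\newcommand{\loss}{\mathsf{Loss}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\snk}{\mathsf{t}}
\newcommand{\ftm}{\textsf{FTMtMed}\xspace}
\newcommand{\ftk}{\textsf{FTKpMed}\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
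We consider median problems in which each client $j$ must be served by its own number $r_j$ of distinct facilities.
For \emph{fault-tolerant matroid median} we give a $(1+2e)$-approximation, where $1+2e<6.437$. The previous ratio was about $138$ and required all $r_j$ to be equal.
For \emph{fault-tolerant $k$-median} we lower the ratio from $93$ to $4.835$.
For \emph{fault-tolerant knapsack median} we lower the ratio for equal requirements from $143.34+\epsilon$ to $1+2e+\epsilon$, and we give the first constant ratio for arbitrary requirements.
All results come from one iterative rounding algorithm on a layered flow network.
\end{abstract}

\section{Introduction}

An instance of a fault-tolerant median problem consists of clients $\calC$, facilities $\calF$, a metric $d$ on $\calC\cup\calF$, opening costs $f_i\geq0$ and integer requirements $r_j\geq1$.
For a point $p$ and a set $F\subseteq\calF$, let $d^t(p,F)$ be the distance from $p$ to its $t$-th nearest facility in $F$.
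We look for a set $F$ with $|F|\geq\max_jr_j$ that minimizes
\[
\sum_{i\in F}f_i+\sum_{j\in\calC}\sum_{t=1}^{r_j}d^t(j,F).
\]
In fault-tolerant matroid median (\ftm), $F$ must be independent in a matroid $\calM$, given by an oracle.
Fault-tolerant $k$-median is the special case $|F|\leq k$.
In fault-tolerant knapsack median (\ftk), facilities have weights $w_i\geq0$ and we require $\sum_{i\in F}w_i\leq W$.
Requirements are \emph{uniform} if all $r_j$ are equal.

Non-uniform requirements were first studied for facility location \cite{JV}, where a ratio of $1.725$ is known \cite{BSS}.
For fault-tolerant $k$-median, Swamy and Shmoys \cite{SS} obtain ratio $4$ in the uniform case, and Hajiaghayi et al.\ \cite{HHLLS} obtain $93$ in general.
Deng \cite{Deng} introduces uniform \ftm and \ftk and proves the ratios $138+\epsilon$ and $143.34+\epsilon$.
We know of no later improvement, and of no constant ratio for either problem with non-uniform requirements.

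Much better ratios are known when every $r_j=1$.
Following \cite{KKNSS,Kumar,Swamy}, Krishnaswamy, Li and Sandeep \cite{KLS} reach $7.081$ for matroid median, and Gupta, Moseley and Zhou \cite{GMZ} reach $6.387+\epsilon$ for knapsack median.
Very recently, Etesami \cite{Etesami} gave a $(1+2e)$-approximation for data placement, a special case of matroid median.

We show that the ratio $1+2e$ holds for every matroid and arbitrary requirements (Theorem~\ref{thm:matroid}).
For fault-tolerant $k$-median we obtain $4.835$ (Theorem~\ref{thm:kmedian}).
For \ftk we obtain $1+2e+\epsilon$ when the requirements take a constant number of distinct values (Theorem~\ref{thm:knapsack}), and a constant ratio in general (Theorem~\ref{thm:knapsack-general}).
These bounds do not supersede \cite{SS} for uniform $k$-median or \cite{GMZ} for $r_j=1$.
We also do not determine the best possible constant. The lower bounds inherited from $k$-median are $2$ for the integrality gap (see \cite{LS}) and $1+2/e$ for approximability \cite{JMS}.

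Our algorithm builds on several earlier ideas.
From \cite{KLS} we take randomly shifted distance levels and the rule that a client is attached to unit-volume sets once its constraint becomes tight.
Counting such sets, called \emph{bundles}, to meet a requirement goes back to \cite{YC,HHLLS}.
A network with one layer of balls per level appears in \cite{Etesami}, along with the distance estimate of Lemma~\ref{lem:service} for a single facility and the resulting constant $1+2e$.
The difficulty with fault-tolerance is that bundles of different sizes overlap. Discarding the larger bundles, as in \cite{KLS}, can replace many of a client's facilities by a single one.
We never discard a bundle. Each bundle becomes an arc that carries exactly one unit of flow, and such arcs are inserted as the rounding proceeds.
Two bundles of the same level then lie on different flow paths, so they yield distinct facilities regardless of what happens on other levels.

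\section{Fault-tolerant matroid median}

Let $r_\calM$ be the rank function of $\calM$, and write $y(S)=\sum_{i\in S}y_i$. We start from the following relaxation.
\begin{align*}
\min\quad&\sum_{i\in\calF}f_iy_i+\sum_{j\in\calC}\sum_{i\in\calF}x_{ij}d(i,j)\tag{M-LP}\label{lp:matroid}\\
\text{s.t.}\quad&\sum_{i\in\calF}x_{ij}=r_j\quad\forall j\in\calC\\
&0\leq x_{ij}\leq y_i\leq1\quad\forall i\in\calF,\ j\in\calC\\
&y(S)\leq r_\calM(S)\quad\forall S\subseteq\calF.
\end{align*}
The rank constraints can be separated in polynomial time. Hence the ellipsoid method finds an optimal vertex of this LP and of the auxiliary LPs below \cite{Schrijver}. Let $(x,y)$ be an optimal solution.

\subparagraph{Notation.}
Let $0=\rho_0<\rho_1<\dots<\rho_m$ be the distinct values in $\{0\}\cup\{d(i,j):i\in\calF,j\in\calC\}$.
For $z\in[0,1]^\calF$, let $N_z(p,R)=\sum_{i:d(i,p)\leq R}z_i$. We identify a set $F$ with its indicator vector and write $a^+=\max\{a,0\}$.
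If $z(\calF)\geq r$, then
\[
c_r(j,z)=\int_0^\infty\big(r-N_z(j,R)\big)^+\,dR
\]
is the least cost of assigning $r$ units from $j$ while sending at most $z_i$ to each facility $i$. In particular, $c_r(j,F)=\sum_{t\leq r}d^t(j,F)$.

\section{The iterative rounding framework}\label{sec:framework}

We split the service cost into terms, one for each client and radius. Each term asks for a number of facilities in a ball.
A term is charged linearly while its ball is short of flow. Once the ball has enough flow, we secure it permanently with bundles.

\subsection{Construction of the levels}

A \emph{scale} is a sequence $0=R_0<R_1<\dots<R_L$ with $R_L\geq\rho_m$. Define
\[
\ell(\rho)=\min\{\ell:R_\ell\geq\rho\},\qquad
\Delta_\ell=2(R_0+\dots+R_\ell),\qquad
\varphi(\rho)=\rho+\Delta_{\ell(\rho)},
\]
with $\Delta_{-1}=0$. A scale is \emph{$\tau$-geometric} if $\rho_1\leq R_1<\tau\rho_1$ and $R_{\ell+1}=\tau R_\ell$ for $\ell\geq1$.
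For such a scale, $\Delta_\ell\leq2R_\ell\tau/(\tau-1)$.

\begin{lemma}\label{lem:scale}
Given rationals $\mu_1,\dots,\mu_m\geq0$, put $V=\sum_h\mu_h\rho_h$. The following can be computed in polynomial time.
\begin{enumerate}
\item[(i)] For a fixed rational $\tau>1$, a $\tau$-geometric scale with $\sum_h\mu_hR_{\ell(\rho_h)}\leq\frac{\tau-1}{\ln\tau}V$, and hence with $\sum_h\mu_h\varphi(\rho_h)\leq(1+\frac{2\tau}{\ln\tau})V$.
\item[(ii)] A scale with $\sum_h\mu_h\varphi(\rho_h)\leq(1+2e)V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R_\ell=\rho_1\tau^{\ell-1+\xi}$ for $\ell\geq1$, with $\xi$ uniform in $[0,1)$.
For each $h\geq1$, the number $\log_\tau(R_{\ell(\rho_h)}/\rho_h)$ is uniform in $[0,1)$, so $\mathbb{E}[R_{\ell(\rho_h)}]=\frac{\tau-1}{\ln\tau}\rho_h$.
Thus some $\xi$ satisfies the bounds in (i).
Decreasing $\xi$ until some $R_\ell$ with $\ell\geq1$ equals some $\rho_h$ changes no $\ell(\cdot)$ and increases no radius. It therefore suffices to try $m$ scales, each with $O(1+\log_\tau(\rho_m/\rho_1))$ levels.

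The same expectation with $\tau=e$ shows that a scale as in (ii) exists.
Deleting the levels that contain no $\rho_h$, and lowering each remaining $R_\ell$ to the largest $\rho_h$ in its level, increases no $\varphi(\rho_h)$. So we may assume that all radii are among the $\rho_h$. Since
\[
\sum_h\mu_h\Delta_{\ell(\rho_h)}=\sum_{\ell\geq1}2R_\ell\sum_{h:\rho_h>R_{\ell-1}}\mu_h,
\]
the best such scale is a shortest path from $\rho_0$ to $\rho_m$ in an acyclic graph.
\end{proof}

Let $\omega_h=\varphi(\rho_{h+1})-\varphi(\rho_h)$ for $h<m$, and let $\omega_m=0$. The next lemma uses only that $\varphi$ is increasing, $\varphi(0)=0$ and $\varphi(\rho)\geq\rho$.

\begin{lemma}\label{lem:layers}
Let $j\in\calC$ and $r\geq0$.
\begin{enumerate}
\item[(i)] If $z(\calF)\geq r$, then $c_r(j,z)\leq\sum_h\omega_h\big(r-N_z(j,\varphi(\rho_h))\big)^+$.
\item[(ii)] If $\sum_ix_{ij}=r$, then $\sum_h\omega_h\big(r-\sum_{i:d(i,j)\leq\rho_h}x_{ij}\big)=\sum_ix_{ij}\varphi(d(i,j))$.
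\end{enumerate}
\end{lemma}
\begin{proof}
The integrand in $c_r(j,z)$ is non-increasing and vanishes from $\varphi(\rho_m)$ on, which gives (i).
In (ii) the bracket equals $\sum_{i:d(i,j)>\rho_h}x_{ij}$, and the coefficient of each $x_{ij}$ telescopes to $\varphi(d(i,j))$.
\end{proof}

\subsection{Construction of the network}

We work with a set $\calF'$ of \emph{sites}. Each site $q$ is a co-located copy of a facility $g(q)$. Copies are needed only in Section~\ref{sec:knapsack}; until then $\calF'=\calF$.
Let $\ball(j,\rho)=\{q\in\calF':d(j,q)\leq\rho\}$.

The network has a source $\src$, a sink $\snk$, a node for each facility, and a node $(q,\ell)$ for each site $q$ and each $0\leq\ell\leq L+1$.
For each facility $i$ there is an arc $\src\to i$ of capacity $1$. For each site $q$ there is an uncapacitated path
\[
g(q)\to(q,0)\to(q,1)\to\dots\to(q,L+1)\to\snk.
\]
We call $(q,\ell)\to(q,\ell+1)$ a \emph{bypass arc} of level $\ell$.

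The algorithm adds bundles to this network.
A \emph{bundle} of level $\ell\leq L$ consists of a set $U\subseteq\calF'$ of diameter at most $2R_\ell$ and a new arc $U^-\to U^+$ that must carry exactly one unit of flow.
It is attached by uncapacitated arcs $(q,\ell)\to U^-$ and $U^+\to(q,\ell+1)$ for all $q\in U$.
The sets of different bundles may overlap or coincide.

A \emph{flow} is an $\src$--$\snk$ flow of any value that respects these bounds.
For a flow $z$, let $z_i$ be its value on $\src\to i$, and let $z^\ell(S)$ be the total flow through the nodes $(q,\ell)$ with $q\in S$.
The network is acyclic, so every flow decomposes into $\src$--$\snk$ paths.
For each $\ell$, such a path visits exactly one node $(q,\ell)$ and at most one bundle of level $\ell$.

A \emph{request} $\sigma=(j_\sigma,\rho_\sigma,S_\sigma,t_\sigma,\omega_\sigma)$ consists of a client, a radius $\rho_\sigma\in\{\rho_0,\dots,\rho_m\}$, a set $S_\sigma\subseteq\ball(j_\sigma,\rho_\sigma)$, an integer target and a non-negative weight.
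Its level is $\ell_\sigma=\ell(\rho_\sigma)$, and we abbreviate $z[\sigma]=z^{\ell_\sigma}(S_\sigma)$.
The request is \emph{covered} if at least $t_\sigma$ bundles of level $\ell_\sigma$ have sets that meet $S_\sigma$.

\begin{lemma}\label{lem:service}
Let $z$ be a flow and let $\sigma$ be a request of level $\ell$.
\begin{enumerate}
\item[(i)] A path through $(q,\ell)$ with $q\in S_\sigma$ starts at a facility within distance $\rho_\sigma+\Delta_{\ell-1}$ of $j_\sigma$. Consequently $N_z(j_\sigma,\varphi(\rho_\sigma))\geq z[\sigma]$.
\item[(ii)] If $\sigma$ is covered, then $N_z(j_\sigma,\varphi(\rho_\sigma))\geq t_\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Between layers $a$ and $a+1$, a path either stays at its site or moves within one bundle of level $a$, and so moves by at most $2R_a$.
A path through $(q,\ell)$ therefore starts within distance $\Delta_{\ell-1}$ of $q$. This proves (i).

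Suppose a path uses a bundle $U$ of level $\ell$ that meets $S_\sigma$. It enters from some $(q,\ell)$ with $q\in U$, and $d(q,j_\sigma)\leq2R_\ell+\rho_\sigma$.
So it starts within distance $\Delta_{\ell-1}+2R_\ell+\rho_\sigma=\varphi(\rho_\sigma)$ of $j_\sigma$.
Each such bundle carries one unit, and no path uses two of them. This proves (ii).
\end{proof}

\begin{lemma}\label{lem:cover}
If a flow $z$ satisfies $z[\sigma]\geq t_\sigma$, then we can add bundles and reroute $z$ so that $\sigma$ is covered, without changing any $z_i$ or any $z^\ell(S)$.
\end{lemma}
\begin{proof}
Let $\ell=\ell_\sigma$. While the level-$\ell$ bypass arcs of the sites in $S_\sigma$ carry at least one unit in total, add a level-$\ell$ bundle with set $U=S_\sigma$.
Move one unit in total off these arcs, sending the flow taken from $(q,\ell)\to(q,\ell+1)$ along $(q,\ell)\to U^-\to U^+\to(q,\ell+1)$.
The flow through the old nodes does not change.
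When the loop stops, more than $t_\sigma-1$ units pass from the nodes $(q,\ell)$, $q\in S_\sigma$, into bundles. Each bundle carries one unit, so at least $t_\sigma$ bundles meet $S_\sigma$.
\end{proof}

The value of a flow is at most $|\calF|$, so no level ever has more than $|\calF|$ bundles.

\subsection{The auxiliary LP and iterative rounding}

The input is a family of requests, a polytope $\calP$ of allowed opening vectors, and values $(y_q)_{q\in\calF'}$ whose sums over the copies of each facility form a point of $\calP\cap[0,1]^\calF$.
We maintain a set $\calA$ of \emph{active} requests and repeatedly solve the following LP.
\begin{align*}
\min\quad&\sum_if_iz_i+\sum_{\sigma\in\calA}\omega_\sigma\big(t_\sigma-z[\sigma]\big)\tag{IR}\label{lp:ir}\\
\text{s.t.}\quad&z\text{ is a flow in the current network},\quad(z_i)_{i\in\calF}\in\calP\tag{IR.1}\label{lp:ir1}\\
&z[\sigma]\leq t_\sigma\quad\forall\sigma\in\calA.\tag{IR.2}\label{lp:ir2}
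\end{align*}

\begin{algorithm}[ht]
\caption{\textsc{Layered-Rounding}}\label{alg}
\DontPrintSemicolon
start with no bundles, and let $\calA$ contain all requests\;
let $z$ send $y_q$ units along the path of each site $q$\;
\Repeat{no constraint in \eqref{lp:ir2} is tight}{
\ForEach{$\sigma\in\calA$ with $z[\sigma]\geq t_\sigma$}{
cover $\sigma$ by Lemma~\ref{lem:cover} and remove it from $\calA$\;}
$z\leftarrow$ an optimal vertex of \eqref{lp:ir}\;
}
\Return $z^\star=z$\;
\end{algorithm}

\begin{lemma}\label{lem:rounding}
Algorithm~\ref{alg} runs in polynomial time. At termination every inactive request is covered, $z^\star$ is a vertex of the polytope \eqref{lp:ir1}, and
\[
\sum_if_iz^\star_i+\sum_{\sigma\in\calA}\omega_\sigma\big(t_\sigma-z^\star[\sigma]\big)\leq\sum_{q\in\calF'}f_{g(q)}y_q+\sum_\sigma\omega_\sigma\big(t_\sigma-y(S_\sigma)\big)^+.
\]
\end{lemma}
\begin{proof}
After the first execution of the inner loop, $z$ is feasible for \eqref{lp:ir} and its objective equals the right-hand side.
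Later executions remove only requests whose term is zero. By Lemma~\ref{lem:cover} they preserve feasibility and all other terms. Hence the objective never increases.
Every iteration after the first removes a request, and bundles are never deleted.
Finally, a vertex of \eqref{lp:ir} at which \eqref{lp:ir2} is slack is a vertex of \eqref{lp:ir1}.
\end{proof}

\subsection{Analysis}

\begin{lemma}\label{lem:integral}
If $\calP$ is the independence polytope of $\calM$, then every vertex $z$ of \eqref{lp:ir1} is integral.
\end{lemma}
\begin{proof}
By the standard uncrossing argument \cite[Chapter~5]{LRS}, there is a chain $C_1\subset\dots\subset C_b$ of sets with tight rank constraints whose indicator vectors span those of all such sets.
So $z$ remains a vertex when all other rank constraints are dropped.
The chain constraints can be built into the network.
Add a path $\src\to v_b\to\dots\to v_1$ in which the arc entering $v_a$ has capacity $r_\calM(C_a)$. For $i\in C_a\setminus C_{a-1}$, where $C_0=\emptyset$, let the arc entering $i$ start at $v_a$.
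The result is a flow polytope with integer bounds, and its vertices are integral.
\end{proof}

The \emph{standard requests} are $(j,\rho_h,\ball(j,\rho_h),r_j,\omega_h)$ for all $j\in\calC$ and $0\leq h\leq m$.

\begin{lemma}\label{lem:standard}
Let $0\leq x_{ij}\leq y_i$ and $\sum_ix_{ij}=r_j$ for all $j$. On the standard requests, Algorithm~\ref{alg} returns $z^\star$ with $z^\star(\calF)\geq\max_jr_j$ and
\[
\sum_if_iz^\star_i+\sum_jc_{r_j}(j,z^\star)\leq\sum_if_iy_i+\sum_{i,j}x_{ij}\varphi(d(i,j)).
\]
\end{lemma}
\begin{proof}
The requests with $h=m$ are covered in the first iteration, so $z^\star(\calF)\geq r_j$ by Lemma~\ref{lem:service}(ii).
By Lemma~\ref{lem:service}, the quantity $(r_j-N_{z^\star}(j,\varphi(\rho_h)))^+$ is zero if the corresponding request $\sigma$ is inactive, and at most $t_\sigma-z^\star[\sigma]$ if it is active.
By Lemma~\ref{lem:layers}(i), the left-hand side of the claim is thus at most the final objective of \eqref{lp:ir}.
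Now apply Lemma~\ref{lem:rounding}, the inequality $(r_j-y(\ball(j,\rho_h)))^+\leq r_j-\sum_{i:d(i,j)\leq\rho_h}x_{ij}$, and Lemma~\ref{lem:layers}(ii).
\end{proof}

\begin{theorem}\label{thm:matroid}
There is a deterministic polynomial-time $(1+2e)$-approximation for \emph{\ftm} with arbitrary requirements. Its solution costs at most
\[
\sum_if_iy_i+(1+2e)\sum_{i,j}x_{ij}d(i,j).
\]
\end{theorem}
\begin{proof}
Choose the scale by Lemma~\ref{lem:scale}(ii) with $\mu_h=\sum_{i,j:d(i,j)=\rho_h}x_{ij}$, and run Algorithm~\ref{alg} on the standard requests.
By Lemmas~\ref{lem:rounding} and~\ref{lem:integral}, $(z^\star_i)$ is the indicator vector of an independent set. Lemma~\ref{lem:standard} bounds its cost.
\end{proof}

\section{Fault-tolerant \texorpdfstring{$k$}{k}-median}

A cardinality bound costs only one arc, which leaves room for a second network.
We use it to separate even and odd levels, as Gupta, Moseley and Zhou \cite{GMZ} do with two families of balls when $r_j=1$.

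\begin{theorem}\label{thm:kmedian}
There is a deterministic polynomial-time $4.835$-approximation for fault-tolerant $k$-median with opening costs and arbitrary requirements.
\end{theorem}
\begin{proof}
Solve \eqref{lp:matroid} for the uniform matroid of rank $k$, and take two copies of the network.
Requests and bundles of even level use the first copy. Those of odd level use the second.
In \eqref{lp:ir1} we ask for one flow in each copy, with common values $z_i$ satisfying $\sum_iz_i\leq k$.

This polytope is integral. To see this, delete both sources and reverse all arcs of the second copy.
For each facility $i$, add an arc of capacity $1$ from its node in the second copy to its node in the first.
Add an arc of capacity $k$ from the sink of the first copy to the former sink of the second.
The feasible points are exactly the circulations of this network, and all its bounds are integers.

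A path in one copy meets bundles of only one parity.
Hence Lemma~\ref{lem:service} holds with $\Delta_\ell$ replaced by $\Delta'_\ell=2(R_\ell+R_{\ell-2}+\cdots)$, with $\Delta_{\ell-1}$ replaced by $\Delta'_\ell-2R_\ell$, and with $\varphi(\rho)=\rho+\Delta'_{\ell(\rho)}$.
This $\varphi$ is increasing, since $\Delta'_{\ell+1}\geq\Delta'_\ell$ term by term.
Lemmas~\ref{lem:layers}, \ref{lem:cover}, \ref{lem:rounding} and~\ref{lem:standard} then hold with the same proofs.

For a $\tau$-geometric scale, $\Delta'_\ell\leq2R_\ell\tau^2/(\tau^2-1)$. Lemma~\ref{lem:scale}(i) therefore gives the ratio
\[
1+\frac{2\tau^2}{\tau^2-1}\cdot\frac{\tau-1}{\ln\tau}=1+\frac{2\tau^2}{(\tau+1)\ln\tau},
\]
which is less than $4.835$ for $\tau=15/7$.
\end{proof}

\section{Fault-tolerant knapsack median}\label{sec:knapsack}

Let $n$ be the input size. Fix an optimal solution $O$ of cost $\opt$, and write $\delta_j^t=d^t(j,O)$ and $\delta_j=\delta_j^{r_j}$.
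We guess a number $B\in[\opt,2\opt]$ from among $0$ and the powers of two.
To \emph{guess} means to try all possibilities and keep the cheapest feasible output, so we analyze only the correct choices.

In this section we use $\tau$-geometric scales with $\tau\in[2,3]$. For $\rho\in\{\rho_0,\dots,\rho_m\}$ and $\ell=\ell(\rho)$, they satisfy
\begin{equation}\label{eq:crude}
\varphi(\rho)\leq\Big(1+\frac{2\tau^2}{\tau-1}\Big)\rho\leq10\rho,\qquad\rho+\Delta_{\ell-1}\leq3R_\ell.
\end{equation}

\begin{theorem}\label{thm:knapsack}
Suppose the requirements take $s$ distinct values. For every $\epsilon\in(0,1)$, there is a deterministic $(1+2e+O(\epsilon))$-approximation for \emph{\ftk} that runs in time $n^{\mathrm{poly}(s/\epsilon)}$.
\end{theorem}

The knapsack constraint will force us to close one fractional facility. We first strengthen the relaxation so that this is cheap, adapting the preprocessing of \cite{Kumar,KLS}. Put
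\[
K=\lceil1/\epsilon\rceil,\qquad\theta=\epsilon/(2K),\qquad\eta=\theta^3/s^2.
\]

\subsection{The strengthened relaxation}

Initially all clients are \emph{sparse}. For a client $j$ and a radius $\rho$, let $J(j,\rho)$ be the set of currently sparse clients $j'$ with $r_{j'}=r_j$ and $d(j,j')\leq\theta\rho$.
While some sparse client $p$ has $\delta_p|J(p,\delta_p)|>\eta B$, declare all clients of $J(p,\delta_p)$ \emph{dense} with \emph{anchor} $p$.
Each such client $j$ has $\delta_j\geq(1-\theta)\delta_p\geq\delta_p/2$. Since $\sum_j\delta_j\leq B$, there are at most $2/\eta$ anchors.
We guess the anchors in order, and for each anchor $p$ the values $\delta_p^t$ with $\max\{1,r_p-K\}\leq t\leq r_p$. This determines the classification.

\subparagraph{Dense clients.}
Let $j$ be dense with anchor $p$, and put $\bar r_j=(r_j-K)^+$.
For $\max\{1,\bar r_j\}\leq t\leq r_j$, let $\lambda_{j,t}$ be the largest $\rho_h\leq\delta_p^t+d(j,p)$. The triangle inequality gives
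\begin{equation}\label{eq:lambda}
\delta_j^t\leq\lambda_{j,t}\leq\delta_j^t+2d(j,p)\leq\delta_j^t+4\theta\delta_j.
\end{equation}
Set $\Lambda_j=\lambda_{j,\bar r_j}$ if $\bar r_j\geq1$, and $\Lambda_j=0$ otherwise.
In the first case, $j$ has $K$ further connections in $O$ of length at least $\delta_j^{\bar r_j}$. Therefore
\begin{equation}\label{eq:dense}
\sum_{j\text{ dense}}\Lambda_j\leq(1/K+4\theta)\opt.
\end{equation}

\subparagraph{Sparse clients.}
For a client $j$ that is sparse at the end, put $\bar r_j=r_j$, and let $\Lambda_j$ be the largest $\rho_h$ with $\rho_h|J(j,\rho_h)|\leq\eta B$. Then $\delta_j\leq\Lambda_j\leq\eta B$.
Call $j$ \emph{near} a point $p$ if $d(j,p)\leq\theta\Lambda_j/2$.
Among the sparse clients near $p$ with a given requirement, let $j$ have the largest $\Lambda_j$. All of them belong to $J(j,\Lambda_j)$. Hence, for every point $p$,
\begin{equation}\label{eq:near}
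\sum_{j\text{ sparse, near }p}\Lambda_j\leq s\eta B.
\end{equation}

\subparagraph{The relaxation.}
Let $O_0$ consist of the facilities $o\in O$ for which $f_o$ plus the total length of the connections to $o$ exceeds $\eta B$. Then $|O_0|\leq1/\eta$, and we guess $O_0$. Altogether there are $n^{O(K/\eta)}$ guesses. We solve the following LP.
\begin{align*}
\min\quad&\sum_if_iy_i+\sum_{i,j}x_{ij}d(i,j)\tag{K-LP}\label{lp:knapsack}\\
\text{s.t.}\quad&\sum_ix_{ij}=\bar r_j\quad\forall j;\qquad0\leq x_{ij}\leq y_i\leq1\quad\forall i,j;\qquad\sum_iw_iy_i\leq W\\
&y_i=1\quad\forall i\in O_0;\qquad y_i=0\quad\forall i\notin O_0\text{ with }f_i>\eta B\\
&x_{ij}=0\quad\forall i,j\text{ with }d(i,j)>\Lambda_j\\
&\sum_jx_{ij}d(i,j)\leq\eta By_i\quad\forall i\notin O_0\\
&N_y(j,\lambda_{j,t})\geq t\quad\forall j\text{ dense},\ \bar r_j<t\leq r_j.
\end{align*}
Opening $O$ and assigning each $j$ to its $\bar r_j$ nearest facilities is feasible.
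Let $(x,y)$ be optimal with value $\lp$, and let $H=\sum_{j\text{ dense}}\sum_{t>\bar r_j}\lambda_{j,t}$. By \eqref{eq:lambda},
\begin{equation}\label{eq:lpvalue}
\lp+H\leq(1+4\theta K)\opt=(1+2\epsilon)\opt.
\end{equation}
The next lemma is a version of the facility splitting in \cite{KLS}.

\begin{lemma}\label{lem:split}
We can split the facilities $i\notin O_0$ with $y_i>0$ into polynomially many sites $q$, with values $y_q$ summing to $y_i$, and find sets $\calF_j\subseteq\calF'$ with the following properties.
The copies of $i$ in $\calF_j$ have total value $x_{ij}$, and every site $q$ satisfies
\[
\sum_{j\text{ sparse}:\,q\in\calF_j}\Lambda_j\leq5s\eta B/\theta.
\]
\end{lemma}
\begin{proof}
Represent $i$ by a circle of circumference $y_i$, and give each client $j$ with $x_{ij}>0$ a half-open arc of length $x_{ij}$.
The arcs of dense clients are arbitrary. Those of sparse clients are placed consecutively, wrapping around, in non-increasing order of $d(i,j)$.
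Cut the circle at all endpoints. The pieces are the sites, and $\calF_j$ receives the pieces in the arc of $j$.

Unroll the sparse arcs onto $[0,\infty)$. Let $D(u)$ be the distance from $i$ to the client at position $u$, and let $D(u)=0$ after the last arc.
Since $D$ is non-increasing, the sparse clients covering a point $u\in[0,y_i)$ have total distance
\[
\sum_{a\geq0}D(u+ay_i)\leq D(0)+\frac1{y_i}\int_0^\infty D\leq2\eta B.
\]
Here $D(0)\leq\eta B$ because $x_{ij}>0$ implies $d(i,j)\leq\Lambda_j\leq\eta B$.
The clients near $i$ contribute at most $s\eta B$ to the sum in the lemma, by \eqref{eq:near}.
The others have $\Lambda_j<2d(i,j)/\theta$ and contribute at most $4\eta B/\theta$.
\end{proof}

Choose a rational $\tau\in[2,3]$ with $\alpha:=1+2\tau/\ln\tau\leq1+2e+\epsilon$. By Lemma~\ref{lem:scale}(i), we find a $\tau$-geometric scale with
\begin{equation}\label{eq:kscale}
\sum_if_iy_i+\sum_{i,j}x_{ij}\varphi(d(i,j))+\sum_{j\text{ dense}}\sum_{t>\bar r_j}\varphi(\lambda_{j,t})\leq\alpha(\lp+H).
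\end{equation}
We build the network on the facilities of Lemma~\ref{lem:split} only, and let $\calP$ be given by $\sum_iw_iz_i\leq W-w(O_0)$.
We run Algorithm~\ref{alg} on the requests
\begin{align*}
\sigma_{j,h}&=\big(j,\ \rho_h,\ \calF_j\cap\ball(j,\rho_h),\ \bar r_j-N_{O_0}(j,\rho_h),\ \omega_h\big)&&j\in\calC,\ 0\leq h\leq m,\\
\pi_{j,t}&=\big(j,\ \lambda_{j,t},\ \ball(j,\lambda_{j,t}),\ t-N_{O_0}(j,\lambda_{j,t}),\ 0\big)&&j\text{ dense},\ \bar r_j<t\leq r_j.
\end{align*}
Since $x_{ij}\leq1$ for $i\in O_0$, the request $\sigma=\sigma_{j,h}$ has $t_\sigma-y(S_\sigma)\leq\bar r_j-\sum_{i:d(i,j)\leq\rho_h}x_{ij}$.
So every $\sigma_{j,h}$ with $\rho_h\geq\Lambda_j$ is covered in the first iteration. So is every $\pi_{j,t}$, by the last constraint of \eqref{lp:knapsack}.
Lemmas~\ref{lem:rounding} and~\ref{lem:layers}(ii) give
\begin{equation}\label{eq:kobjective}
\sum_if_iz^\star_i+\sum_{\sigma\in\calA}\omega_\sigma\big(t_\sigma-z^\star[\sigma]\big)\leq\sum_{i\notin O_0}f_iy_i+\sum_{i,j}x_{ij}\varphi(d(i,j)).
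\end{equation}

\subsection{Obtaining an integral solution}

\begin{lemma}\label{lem:edge}
If $\calP$ is given by one knapsack constraint, then we can find an integral flow $\hat z$ in the final network with $\sum_iw_i\hat z_i\leq\sum_iw_iz^\star_i$.
At most one facility has $\hat z_i<z^\star_i$, and at most one has $\hat z_i>z^\star_i$.
\end{lemma}
\begin{proof}
The point $z^\star$ is a vertex of the intersection of the integral flow polytope with a half-space. So it is integral, or it lies in the interior of an edge of the flow polytope.
In the second case, add an unbounded arc $\snk\to\src$ to turn flows into circulations.
The circulations supported on the arcs where $z^\star$ is strictly between its bounds form a one-dimensional space. Hence moving along the edge changes the flow around a single simple undirected cycle.
This cycle has at most two arcs at $\src$. If both lead to facilities, they change in opposite directions.
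Let $\hat z$ be an endpoint of the edge with the smaller weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knapsack}]
Output $F=O_0\cup\{i:\hat z_i=1\}$. Its weight is at most $W$, and its opening cost is at most $f(O_0)+\sum_if_iz^\star_i+\eta B$.
Lemma~\ref{lem:service}(ii) applied to $\hat z$ shows that
\begin{equation}\label{eq:hard}
d^{r_j}(j,F)\leq\varphi(\Lambda_j)\quad(j\text{ sparse}),\qquad d^t(j,F)\leq\varphi(\lambda_{j,t})\quad(j\text{ dense},\ \bar r_j<t\leq r_j).
\end{equation}
In particular, $F$ is feasible.

Let $i^\star$ be the facility with $\hat z_{i^\star}<z^\star_{i^\star}$, if there is one.
Fix a path decomposition of $z^\star$, and let $\gamma^\ell_q$ be the flow through $(q,\ell)$ that starts at $i^\star$. Put $\gamma^\ell_q=0$ if there is no such facility. Then $\sum_q\gamma^\ell_q\leq1$ for each $\ell$.

For $\sigma=\sigma_{j,h}$, define the \emph{deficit} $e_\sigma=(\bar r_j-N_F(j,\varphi(\rho_h)))^+$.
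If $\sigma$ is inactive, then $e_\sigma=0$ by Lemma~\ref{lem:service}(ii).
If $\sigma$ is active, we use Lemma~\ref{lem:service}(i) and the fact that $\hat z_i\geq z^\star_i$ for $i\neq i^\star$ to get
\[
e_\sigma\leq\big(t_\sigma-z^\star[\sigma]\big)+\gamma^{\ell_\sigma}(S_\sigma).
\]
Call an active request \emph{harmed} if $e_\sigma>0$ and $\gamma^{\ell_\sigma}(S_\sigma)>0$, and let $\loss=\sum_{\sigma\text{ harmed}}\omega_\sigma\gamma^{\ell_\sigma}(S_\sigma)$.
We bound the first $\bar r_j$ connections of each client by Lemma~\ref{lem:layers}(i), and the remaining ones by \eqref{eq:hard}.
By \eqref{eq:kobjective} and \eqref{eq:kscale}, the cost of $F$ is at most
\[
\alpha(\lp+H)+\eta B+\loss.
\]
In view of \eqref{eq:lpvalue}, it remains to prove that $\loss=O(\epsilon)\opt$. We may assume that $i^\star$ exists.

The active requests of a client $j$ have radius less than $\Lambda_j$. Their weights therefore sum to at most $\varphi(\Lambda_j)\leq10\Lambda_j$.
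By \eqref{eq:dense} and \eqref{eq:near}, the dense clients and the sparse clients near $i^\star$ contribute at most $10(1/K+4\theta)\opt+10s\eta B$ to $\loss$.

Now let $\sigma$ be a harmed request of level $\ell$ whose client $j$ is sparse and not near $i^\star$. Put $a=d^{r_j}(i^\star,F)$, and note that $a$ depends on $j$ only through $r_j$.
By Lemma~\ref{lem:service}(i) and \eqref{eq:crude},
\[
\theta\Lambda_j/2<d(j,i^\star)\leq\rho_\sigma+\Delta_{\ell-1}\leq3R_\ell.
\]
Thus $\ell\geq1$, and \eqref{eq:hard} gives $a\leq3R_\ell+10\Lambda_j\leq63R_\ell/\theta$.
On the other hand, the ball of radius $\varphi(\rho_\sigma)=\rho_\sigma+\Delta_{\ell-1}+2R_\ell$ around $j$ contains the ball of radius $2R_\ell$ around $i^\star$.
It contains fewer than $r_j$ facilities of $F$, because $e_\sigma>0$. Hence $a>2R_\ell$.

We conclude that $R_\ell\in[\theta a/63,a/2)$. Since $\tau\geq2$, such requests occur on at most $s\log_2(63/\theta)$ levels.
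By Lemma~\ref{lem:split}, each of these levels contributes at most
\[
\sum_q\gamma^\ell_q\sum_{j\text{ sparse}:\,q\in\calF_j}10\Lambda_j\leq50s\eta B/\theta.
\]
Their total contribution is at most $50\theta^2\log_2(63/\theta)B=O(\epsilon)\opt$.
\end{proof}

\subsection{Arbitrary requirements}

When $s$ is unbounded, \eqref{eq:near} is too weak. We replace it by guessing how the optimal cost is distributed over distance scales, a device known from ordered median \cite{AS}. We make no attempt to optimize the constant.

\begin{theorem}\label{thm:knapsack-general}
There is a deterministic polynomial-time $O(1)$-approximation for \emph{\ftk} with arbitrary requirements.
\end{theorem}
\begin{proof}
We first find radii $\Lambda_j\geq\delta_j$ such that, for every point $p$,
\begin{equation}\label{eq:near2}
\sum_{j:\,d(j,p)\leq\Lambda_j/8}\Lambda_j\leq10B.
\end{equation}
If $B=0$, take $\Lambda_j=0$. Otherwise let $A=\lceil\log_2|\calC|\rceil$. For $0\leq a\leq A$, put $\beta_a=2^{-a}B$ and $\nu_a=|\{j:\delta_j\geq\beta_a/4\}|$.
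Then $\sum_a\beta_a\nu_a\leq8\sum_j\delta_j\leq8B$.
The $A+1$ integers $b_a=\lceil(A+1)\beta_a\nu_a/B\rceil$ sum to at most $9(A+1)$. There are at most $2^{10(A+1)}$ such vectors, so we can guess them.
The numbers $\hat\nu_a=b_aB/((A+1)\beta_a)$ satisfy $\hat\nu_a\geq\nu_a$ and $\sum_a\beta_a\hat\nu_a\leq9B$.

Let $\Lambda_j$ be the largest $\beta_a$ with $a<A$ such that
\[
|\{j':r_{j'}\geq r_j,\ d(j,j')\leq\beta_a/4\}|\leq\hat\nu_a,
\]
and let $\Lambda_j=\beta_A$ if there is none.
If $\beta_a/2<\delta_j\leq\beta_a$ with $a<A$, then every client $j'$ counted above has $\delta_{j'}\geq\delta_j-\beta_a/4>\beta_a/4$, so the inequality holds for this $a$. Hence $\Lambda_j\geq\delta_j$ for all $j$.
For \eqref{eq:near2}, fix $a<A$ and consider the clients with $\Lambda_j=\beta_a$ within distance $\beta_a/8$ of $p$.
Applying the definition to one with the smallest requirement shows that there are at most $\hat\nu_a$ of them.
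The clients with $\Lambda_j=\beta_A$ contribute at most $|\calC|\beta_A\leq B$. This proves \eqref{eq:near2}.

Delete all facilities with $f_i>B$. Solve \eqref{lp:matroid} with the knapsack constraint in place of the rank constraints, and with $x_{ij}=0$ whenever $d(i,j)>\Lambda_j$. Its value is at most $\opt$.
Run Algorithm~\ref{alg} on the standard requests, with the scale of Lemma~\ref{lem:scale}(i) for $\tau=2$. By Lemma~\ref{lem:standard},
\[
\sum_if_iz^\star_i+\sum_jc_{r_j}(j,z^\star)\leq(1+4/\ln2)\opt\leq7\opt.
\]
Output $F=\{i:\hat z_i=1\}$, with $\hat z$ from Lemma~\ref{lem:edge}. Its opening cost is at most $\sum_if_iz^\star_i+B$.
The request of $j$ with the largest radius $\rho_h\leq\Lambda_j$ is covered in the first iteration, so $d^{r_j}(j,F)\leq10\Lambda_j$.

Take an assignment of $j$ of cost $c_{r_j}(j,z^\star)$, and let $u_j\leq1$ be the amount it sends to the facility $i^\star$ with $\hat z_{i^\star}<z^\star_{i^\star}$. If there is no such facility, the assignment is already valid for $F$.
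Otherwise, move this amount to the $r_j$ nearest facilities of $F$, which have at least $u_j$ spare capacity. This gives
\[
c_{r_j}(j,F)\leq c_{r_j}(j,z^\star)+10u_j\Lambda_j.
\]
If $d(j,i^\star)>\Lambda_j/8$, the last term is at most $80u_jd(j,i^\star)\leq80c_{r_j}(j,z^\star)$.
For the other clients, these terms sum to at most $100B$ by \eqref{eq:near2}.
The cost of $F$ is therefore at most $81\cdot7\opt+101B=O(\opt)$.
\end{proof}

\end{document}
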